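\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dom}{\mathscr{D}(\phi)}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\speed}{|\dot x_{t+}|_c}
\newcommand{\heading}[1]{\medskip\noindent\textbf{\emph{#1.}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\EVI}{EVI}
\DeclareMathOperator*{\argmin}{argmin}

\title[Short proofs for EVIs with general costs]{Short proofs for evolution variational inequalities\\ with general costs}
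\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Evolution variational inequality, general cost, splitting scheme, error estimate, Hermite--Hadamard inequality}
\subjclass[2020]{49J40, 37L05, 47J35}

\begin{document}

\begin{abstract}
Aubin-Frankowski, Sodini, and Stefanelli proved that a splitting scheme built on a general cost $c$ converges to a solution of an evolution variational inequality (EVI). We give a short proof of this theorem. For symmetric costs, one induction compares two discrete solutions with arbitrary time steps at all times. It replaces the dyadic construction and halves the constant in the error estimate. The compact case needs only a diagonal extraction, and the limit is taken pointwise in time. We also give a short proof of their energy identity, based on a Hermite--Hadamard inequality for the energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

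\heading{Context}
Evolution variational inequalities describe gradient flows using only the values of an energy and of a squared distance \cite{AGS,MS}. Aubin-Frankowski, Sodini, and Stefanelli \cite{AFSS} showed that much of this theory survives when $d^2/2$ is replaced by a cost $c\ge0$ with no triangle inequality, such as a Bregman or a Sinkhorn divergence. Their main theorem \cite[Theorem 3.7]{AFSS} concerns an energy $\phi=f+g$ and a scheme with time step $\tau$ that is explicit in $f$ and implicit in $g$. Under cross-convexity assumptions, the piecewise constant interpolants $\bar x^\tau$ approximate a curve such that
\begin{equation}\label{eq:int}
c(z,x_t)-c(z,x_s)+\lambda\int_s^t c(z,x_r)\de r\le (t-s)\phi(z)-\int_s^t\phi(x_r)\de r\qquad\forall\,0\le s\le t,\ z\in X.
\end{equation}
The theorem has two cases: (a) a symmetric cost with a completeness property, and (b) a possibly non-symmetric cost and an energy with sequentially compact sublevels.

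In case (a), the proof in \cite{AFSS} compares the steps $\tau$ and $\tau/2^p$ at the nodes of the coarser grid. This gives one limit for each dyadic family, and uniqueness is needed to identify these limits. In case (b), it applies Helly's theorem to the $c$-variations of the discrete curves. The limit is then taken in the integral inequality, and a separate theorem supplies the other forms of the EVI.

\heading{Main contributions}
We reprove the existence theorem, in both cases, as Theorem \ref{thm:main}. The main observation concerns a symmetric cost and two discrete solutions $(u_i)$, $(v_j)$ with arbitrary steps $\tau$, $\eta$. The quantity
\[
H(i,j)=c(u_i,v_j)+\big((i+1)\tau-j\eta\big)\phi(u_i)+\big((j+1)\eta-i\tau\big)\phi(v_j)
\]
does not decrease when the solution that is ahead in time takes one step back. Hence $H(i,j)\le H(0,0)$, and therefore
\begin{equation}\label{eq:cauchy}
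c(\bar x^\tau_t,\bar x^\eta_t)\le(\tau+\eta)\big(\phi(x_0)-\inf\phi\big)\qquad\forall\,t\ge0.
\end{equation}
This yields at once the convergence of the whole family and the error estimate, with constant $1$ in place of $2$. Neither nested grids nor a uniqueness theorem are needed.

The rest of the proof comes from iterating the one-step inequality between two times. The resulting estimate gives the equicontinuity needed in case (b), without variations or Helly's theorem. Its pointwise limit is the exponential form of the EVI, from which \eqref{eq:int} follows by a Riemann sum. The initial datum is taken with finite energy. The proof in \cite{AFSS} uses this tacitly, and the statement is false without it (Remark \ref{rem:datum}).

We also reprove the other principal result of that paper, on the properties of EVI solutions \cite[Theorem 2.10]{AFSS}, as Theorem \ref{thm:prop}. For $\lambda=0$ and $a(r)=\phi(x_r)$, the choices $z=x_t$ and $z=x_s$ in \eqref{eq:int} give
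\[
\int_s^t\big(a(r)-a(t)\big)\de r\le c(x_s,x_t)\le\int_s^t\big(a(s)-a(r)\big)\de r
\]
when $c$ is symmetric. The inequality between the outer terms is the Hermite--Hadamard inequality, so $a$ is convex. Letting $t\downarrow s$ then gives the energy identity. This replaces the analysis of Dini derivatives in \cite{AFSS}, and exponential weights extend it to every $\lambda\in\R$.

\heading{Related work}
The setting and the statements are those of \cite{AFSS}, whose metric models are \cite[Theorem 3.5]{MS} and the dyadic argument of \cite[Section 3.2.4]{AG}. The scheme, cross-convexity, and the one-step inequality (Lemma \ref{lem:step}) come from \cite{LA} and \cite[Lemma 3.21]{AFSS}.

In metric spaces, arbitrary partitions are compared in \cite[Chapter 4]{AGS} by interpolating the squared distance in two time variables and applying a Gronwall lemma. The recent work \cite{CHS} adapts the doubling method of \cite{NS} for the same purpose. Induction on a pair of indices goes back to Crandall and Liggett \cite{CL} and Kobayashi \cite{K} in Banach spaces; see \cite{CP} for forward--backward schemes. There the distance at $(i,j)$ is bounded, through the triangle inequality, by an average over its predecessors. Here the correction terms in $H$ allow us to follow a single predecessor.

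Our compactness argument is of the usual Arzel\`a--Ascoli type, cf.\ \cite[Proposition 3.3.1]{AGS}. That the Hermite--Hadamard inequality characterizes convexity is classical; see \cite{BP} for generalized convexity. The two endpoint tests also occur in \cite{AFSS}, where they are used in the limit $t\downarrow s$. We are not aware of an earlier use of $H$, or of the comparison of these tests on intervals of fixed length. None of the results quoted here is used in the proofs below.

\heading{Plan of the paper}
\textbf{Section \ref{sec:evi}} gives the definitions (Section \ref{sec:def}) and proves the properties of EVI solutions (Section \ref{sec:prop}). \textbf{Section \ref{sec:ex}} states and proves the existence theorem. It can be read directly after Section \ref{sec:def}.

\section{EVI solutions for a general cost \texorpdfstring{$c$}{c}}\label{sec:evi}

\heading{Notation}
Throughout, $X$ is a set and $\phi:X\to(-\infty,+\infty]$ has nonempty domain $\dom=\{\phi<+\infty\}$. The cost $c:X\times X\to\R$ always satisfies
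\begin{equation}\label{eq:diss}\tag{Diss}
c\ge0,\qquad c(x,y)=0\iff x=y.
\end{equation}
We set $E_\lambda(h)=\int_0^he^{\lambda r}\de r$, so that $e^{\lambda h}=1+\lambda E_\lambda(h)$ and $E_\lambda(h)=e^{\lambda h}E_{-\lambda}(h)$.

\subsection{Compatible topologies and the notion of solution}\label{sec:def}

We use \cite[Definitions 2.1 and 2.7]{AFSS}.

\begin{definition}[Compatibility]
A Hausdorff topology $\sigma$ on $X$ is \emph{compatible} with $(c,\phi)$ if it has the first two properties below, and \emph{Cauchy-compatible} if it has all three.
\begin{enumerate}
\item[\rm(T1)] A net $(x_\alpha)$ in a sublevel of $\phi$ converges to $x$ whenever $c(x_\alpha,x)\to0$ or $c(x,x_\alpha)\to0$.
\item[\rm(T2)] $\phi$ is lower semicontinuous on $X$, and $c$ is lower semicontinuous on $X\times X$.
\item[\rm(T3)] A sequence $(x_n)$ in a sublevel of $\phi$ converges whenever $\sup_{n\ge m}c(x_n,x_m)\to0$ as $m\to\infty$.
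\end{enumerate}
\end{definition}

\begin{definition}[EVI solution]
Let $\lambda\in\R$ and let $I$ be $(0,+\infty)$ or $[0,+\infty)$. A curve $(x_t)_{t\in I}$ belongs to $\EVI_\lambda(X,c,\phi)$ if, for all $s<t$ in $I$ and all $z\in\dom$,
\begin{equation}\label{eq:evi}
e^{\lambda(t-s)}c(z,x_t)-c(z,x_s)\le E_\lambda(t-s)\big(\phi(z)-\phi(x_t)\big).
\end{equation}
\end{definition}

Inequality \eqref{eq:evi} forces $\phi(x_t)<+\infty$ for $t>0$, and the choice $z=x_s$ shows that $t\mapsto\phi(x_t)$ is non-increasing. Since $e^{\lambda h}=1+\lambda E_\lambda(h)$, the inequality can also be written as
\begin{equation}\label{eq:evi2}
c(z,x_t)-c(z,x_s)\le E_\lambda(t-s)\big(\phi(z)-\phi(x_t)-\lambda c(z,x_t)\big).
\end{equation}

\subsection{Properties of solutions for symmetric costs}\label{sec:prop}

The speed of a curve and the slope of $\phi$ along it are defined by
\[
\speed^2=\lim_{h\downarrow0}\frac{2c(x_t,x_{t+h})}{h^2},\qquad
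|\partial\phi|_c(t;x(\cdot))=\limsup_{h\downarrow0}\frac{(\phi(x_t)-\phi(x_{t+h}))^+}{\sqrt{2c(x_t,x_{t+h})}},
\]
with $0/0=0$. The next theorem contains \cite[Theorem 2.10]{AFSS}. Its first three items need no topology.

\begin{theorem}[Properties of EVI solutions]\label{thm:prop}
Let $c$ be symmetric, $\lambda\in\R$, and $(x_t)_{t>0}\in\EVI_\lambda(X,c,\phi)$. Put $a(t)=\phi(x_t)$. The following hold for all $0<s<t$.
\begin{itemize}
\item \textbf{Contraction.} If $(y_t)_{t>0}\in\EVI_\lambda(X,c,\phi)$, then $c(x_t,y_t)\le e^{-2\lambda(t-s)}c(x_s,y_s)$.

\item \textbf{Energy identity.} The function $a$ is continuous and locally semiconvex, and it is convex if $\lambda\ge0$. In particular, it is differentiable outside a countable set. Its right derivative $a'_+(t)$ and the speed exist and are finite, the map $t\mapsto e^{2\lambda t}\speed^2$ is non-increasing, and
\begin{equation}\label{eq:energy}
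-a'_+(t)=\speed^2=|\partial\phi|_c(t;x(\cdot))^2.
\end{equation}

\item \textbf{A priori estimate.} For every $z\in\dom$,
\begin{equation}\label{eq:apriori}
e^{\lambda(t-s)}c(z,x_t)-c(z,x_s)+\tfrac12E_\lambda(t-s)^2\speed^2\le E_\lambda(t-s)\big(\phi(z)-a(t)\big).
\end{equation}

\item \textbf{Long-time behaviour.} Let $\lambda\ge0$, let $\phi$ be bounded below, and let $\sigma$ be compatible. Every minimizer $x_*$ of $\phi$ satisfies
\begin{gather}
c(x_*,x_t)\le e^{-2\lambda(t-s)}c(x_*,x_s),\label{eq:as1}\\
\lambda c(x_*,x_t)\le a(t)-\phi(x_*)\le\frac{c(x_*,x_s)}{E_\lambda(t-s)},\label{eq:as2}\\
2\lambda\big(a(t)-\phi(x_*)\big)\le\speed^2\le\frac{2c(x_*,x_s)}{E_\lambda(t-s)^2}.\label{eq:as3}
\end{gather}
If $\lambda>0$ and either {\rm(T3)} holds or $\phi$ has compact sublevels, there is exactly one minimizer. If $\lambda=0$, $\phi$ has compact sublevels, and $c$ is continuous, then $x_t$ converges to a minimizer as $t\to+\infty$.
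\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Contraction.} Put $b(r)=\phi(y_r)$ and $\delta(r)=c(x_r,y_r)$. As in \cite{AFSS}, we combine two instances of \eqref{eq:evi} on $[r,r+h]$: the one for $x(\cdot)$ with $z=y_r$, and $e^{\lambda h}$ times the one for $y(\cdot)$ with $z=x_{r+h}$. Their sum is
\[
e^{2\lambda h}\delta(r+h)-\delta(r)\le E_\lambda(h)\big(b(r)-b(r+h)\big)+\lambda E_\lambda(h)^2\big(a(r+h)-b(r+h)\big).
\]
Multiply by $e^{2\lambda r}$ and sum over a uniform partition of $[s,t]$ with mesh $h$. As $a$ and $b$ are monotone and bounded on $[s,t]$, we get $e^{2\lambda t}\delta(t)-e^{2\lambda s}\delta(s)\le O(h)$. Now let $h\downarrow0$.

\step{A two-sided bound}
Multiply \eqref{eq:evi} by $e^{\lambda s}$, so that its left-hand side telescopes, and sum over finer and finer partitions of $[s,t]$. The monotone function $a$ is Riemann integrable, hence
\begin{equation}\label{eq:weighted}
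e^{\lambda(t-s)}c(z,x_t)-c(z,x_s)\le\int_s^te^{\lambda(r-s)}\big(\phi(z)-a(r)\big)\de r.
\end{equation}
The choices $z=x_t$ and $z=x_s$ give
\begin{equation}\label{eq:sandwich}
L_{s,t}(a)\le c(x_s,x_t)\le U_{s,t}(a),
\end{equation}
where
\[
L_{s,t}(w)=\int_s^te^{\lambda(r-s)}\big(w(r)-w(t)\big)\de r,\qquad
U_{s,t}(w)=\int_s^te^{\lambda(r-t)}\big(w(s)-w(r)\big)\de r.
\]
These linear functionals vanish on constants. For the increasing function $\theta=E_{-2\lambda}$, direct integration gives
\begin{equation}\label{eq:theta}
L_{s,t}(\theta)=U_{s,t}(\theta)=-\tfrac12\Big(\int_s^te^{-\lambda r}\de r\Big)^2=-\tfrac12e^{-2\lambda t}E_\lambda(t-s)^2.
\end{equation}

\step{Convexity of the energy}
Write $L(a)\le U(a)$ on $[t-h,t+h^2]$, divide by $h$, and let $h\downarrow0$. The result is $a(t^-)-a(t^+)\le0$, so the non-increasing function $a$ is continuous.

Given $0<s_0<t_0$, choose $\alpha,\beta\in\R$ so that $w=a-\alpha-\beta\theta$ vanishes at $s_0$ and $t_0$. If $(s,t)$ were a component of $\{w>0\}\cap(s_0,t_0)$, then $w(s)=w(t)=0$ and $L_{s,t}(w)>0>U_{s,t}(w)$. This contradicts \eqref{eq:sandwich} and \eqref{eq:theta}. Thus $w\le0$ on $[s_0,t_0]$, which means that $a=A\circ\theta$ with $A$ convex.

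It follows that $p(t):=-A'_+(\theta(t))=-e^{2\lambda t}a'_+(t)$ is finite, non-negative, and non-increasing, and that
\begin{equation}\label{eq:tangent}
a(r)\ge a(t)-p(t)\big(\theta(r)-\theta(t)\big)\qquad\forall\,r,t>0.
\end{equation}
On a compact interval $J\subset(0,+\infty)$, the function $a$ is the supremum over $t\in J$ of the right-hand sides. Their second derivatives $2\lambda p(t)e^{-2\lambda r}$ are bounded on $J\times J$, and are non-negative if $\lambda\ge0$. So $a$ is locally semiconvex, and convex if $\lambda\ge0$.

\step{Energy identity and a priori estimate}
For $r\downarrow t$ we have $a(r)=a(t)+(r-t)a'_+(t)+o(r-t)$. Hence both $L_{t,t+h}(a)$ and $U_{t,t+h}(a)$ equal $-\frac12a'_+(t)h^2+o(h^2)$, and \eqref{eq:sandwich} gives
\[
\speed^2=-a'_+(t)=e^{-2\lambda t}p(t).
\]
If $p(t)>0$, the quotient defining the slope tends to $-a'_+(t)/\speed=\speed$. If $p(t)=0$, then $a$ is constant on $[t,+\infty)$ by \eqref{eq:tangent}, and the slope vanishes. This proves \eqref{eq:energy}.

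The right-hand side of \eqref{eq:weighted} equals $E_\lambda(t-s)(\phi(z)-a(t))-L_{s,t}(a)$. By \eqref{eq:tangent} and \eqref{eq:theta},
\[
L_{s,t}(a)\ge-p(t)L_{s,t}(\theta)=\tfrac12E_\lambda(t-s)^2\speed^2,
\]
and \eqref{eq:apriori} follows.

\step{Long-time behaviour}
Divide \eqref{eq:evi2} by $E_\lambda(t-s)$, which tends to $+\infty$ with $t$, and drop $c(z,x_t)\ge0$ from the left-hand side. By (T2), every cluster point $x_*$ of the sequence $(x_n)_{n\ge1}$ satisfies
\begin{equation}\label{eq:stat}
\lambda c(z,x_*)+\phi(x_*)\le\phi(z)\qquad\forall\,z\in\dom.
\end{equation}
Such a point is a minimizer, and the only one if $\lambda>0$. It exists if the sublevels are compact. It also exists if $\lambda>0$ and (T3) holds, because $\lambda c(x_s,x_t)\le a(s)-a(t)$ by \eqref{eq:evi2} and $a$ has a finite limit.

Now let $x_*$ be any minimizer. By \eqref{eq:apriori},
\[
e^{\lambda(t-s)}c(x_*,x_t)+E_\lambda(t-s)\big(a(t)-\phi(x_*)\big)+\tfrac12E_\lambda(t-s)^2\speed^2\le c(x_*,x_s).
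\]
All three terms are non-negative, which gives the upper bounds in \eqref{eq:as2} and \eqref{eq:as3}. In particular $a(t)\to\phi(x_*)$. If $\lambda>0$, the first term and (T1) show that $x_t\to x_*$, so \eqref{eq:stat} holds; if $\lambda=0$, it holds trivially. Taking $z=x_t$ in \eqref{eq:stat} completes \eqref{eq:as2}. By \eqref{eq:stat} and \eqref{eq:evi2}, the constant curve $x_*$ is an EVI solution, so contraction gives \eqref{eq:as1}. The lower bound in \eqref{eq:as3} is trivial for $\lambda=0$, and for $\lambda>0$ it is the limit of \eqref{eq:tangent} as $r\to+\infty$.

For the last assertion, take a cluster point $x_*$ of $(x_n)$. The function $c(x_*,x_t)$ is non-increasing by \eqref{eq:as1}, and has $0$ as a cluster value by the continuity of $c$. So it tends to $0$, and (T1) applies.
\end{proof}

\section{Convergence of splitting schemes to EVI solutions}\label{sec:ex}

\subsection{The scheme and the existence theorem}

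Let $\phi=f+g$, with $f:X\to\R$ and $g:X\to(-\infty,+\infty]$. For $\tau>0$, put $f^{c/\tau}(y)=\sup_{x\in X}\{f(x)-c(x,y)/\tau\}$ and
\[
\mathcal Q_\tau(u)=\argmin_{y\in X}\Big\{\frac{c(u,y)}\tau+f^{c/\tau}(y)\Big\},\qquad
\mathcal P_\tau(y)=\argmin_{v\in X}\Big\{\frac{c(v,y)}\tau+g(v)\Big\}\subset\dom.
\]

\begin{assumption}\label{ass}
There are $\bar\tau>0$ and $\lambda_f,\lambda_g\in\R$ such that the following hold for every $\tau\in(0,\bar\tau)$.
\begin{enumerate}
\item[\rm(A1)] \emph{($c/\tau$-concavity of $f$)} $f=\inf_{y\in X}\{c(\cdot,y)/\tau+\psi(y)\}$ for some $\psi:X\to(-\infty,+\infty]$.
\item[\rm(A2)] \emph{(Cross-convexity of $f$)} For all $z,u\in X$ and $y\in\mathcal Q_\tau(u)$,
\begin{equation}\label{eq:f}
\tau\big(f(u)-f(z)\big)\le c(u,y)-c(z,y)+(1-\tau\lambda_f)c(z,u).
\end{equation}
\item[\rm(A3)] \emph{(Cross-concavity of $-g$)} For all $z,y\in X$ and $v\in\mathcal P_\tau(y)$,
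\begin{equation}\label{eq:g}
\tau\big(g(v)-g(z)\big)\le c(z,y)-c(v,y)-(1+\tau\lambda_g)c(z,v).
\end{equation}
\item[\rm(A4)] \emph{(Solvability)} For every $u\in X$ there is $y\in\mathcal Q_\tau(u)$ with $\mathcal P_\tau(y)\ne\emptyset$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption 3.5]{AFSS} written out: the auxiliary sets $\mathcal R_c(x)$ and $\mathcal S_c(x)$ used there both equal $\{x\}$ under \eqref{eq:diss}. Given $x_0$, we fix for each $\tau\in(0,\bar\tau)$ any solution of the scheme
\[
x^\tau_0=x_0,\qquad y^\tau_i\in\mathcal Q_\tau(x^\tau_i),\qquad x^\tau_{i+1}\in\mathcal P_\tau(y^\tau_i),
\]
and we set $\bar x^\tau_t=x^\tau_{\floor{t/\tau}}$ for $t\ge0$.

\begin{theorem}[Existence of EVI solutions]\label{thm:main}
Let \eqref{eq:diss} and Assumption \ref{ass} hold, and suppose that
\begin{enumerate}
\item[\rm(1)] $\phi$ is bounded below and $\lambda_f,\lambda_g\ge0$;
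\item[\rm(2)] $\sigma$ is compatible with $(c,\phi)$, and $c(z,\cdot)$ is $\sigma$-continuous for every $z\in X$;
\item[\rm(3)] one of the following holds:
\begin{enumerate}
\item[\rm(a)] $c$ is symmetric and $\sigma$ is Cauchy-compatible;
\item[\rm(b)] $\phi$ has sequentially compact sublevels for $\sigma$.
\end{enumerate}
\end{enumerate}
Let $x_0\in\dom$ and $\lambda=\lambda_f+\lambda_g$. Then every sequence $\tau_n\to0$ has a subsequence along which $\bar x^{\tau_n}$ converges pointwise. The limit $(x_t)_{t\ge0}$ starts from $x_0$, is $\sigma$-continuous, belongs to $\EVI_\lambda(X,c,\phi)$, and satisfies \eqref{eq:int}.

If only one curve in $\EVI_\lambda(X,c,\phi)$ starts from $x_0$, the whole family $\bar x^\tau$ converges pointwise to it as $\tau\downarrow0$. In case {\rm(a)} the whole family converges without this hypothesis, and
\begin{equation}\label{eq:error}
c(\bar x^\tau_t,x_t)\le\tau\big(\phi(x_0)-\inf\phi\big)\qquad\forall\,t\ge0,\ \tau\in(0,\bar\tau).
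\end{equation}
\end{theorem}

The choice $\tau_n=\tau/2^n$ gives \cite[Theorem 3.7]{AFSS}, where \eqref{eq:error} appears with $2\tau$ in place of $\tau$. The proof occupies Sections \ref{sec:disc} and \ref{sec:limit}.

\begin{remark}[The initial datum]\label{rem:datum}
The statement in \cite{AFSS} reads ``$x_0\in X$'', but its proof uses $\phi(x_0)<+\infty$. This is automatic for real-valued $g$, and cannot be dropped otherwise. Take $X=[0,1]$ with its usual topology, $c(x,y)=|x-y|^2/2$, $f=0$, and $\lambda_f=\lambda_g=0$. For every proper, convex, lower semicontinuous $g$, all the hypotheses hold, including both (a) and (b). If $g$ is finite only at $1$, then \eqref{eq:int} forces $x_t=1$ for almost every $t$, so no continuous solution starts from $0$.

It is not enough that $x_0$ lie in the closure of $\dom$ either. Take $g(x)=-\log x$, and refine the topology by declaring $\{1/n:n\ge1\}$ closed. This changes only the neighbourhoods of $0$, so the hypotheses still hold. By the intermediate value theorem, a continuous curve starting from $0$ is now constant, and it therefore violates \eqref{eq:int}.
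\end{remark}

\subsection{The discrete EVI and the comparison of two time steps}\label{sec:disc}

Adding a constant to $g$ affects neither the scheme nor the conclusions. We assume from now on that $\inf\phi=0$.

\begin{lemma}[Discrete EVI]\label{lem:step}
For all $i\ge0$ and $z\in\dom$,
\begin{equation}\label{eq:step}
(1+\tau\lambda_g)c(z,x^\tau_{i+1})\le(1-\tau\lambda_f)c(z,x^\tau_i)+\tau\big(\phi(z)-\phi(x^\tau_{i+1})\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $u,y,v$ for $x^\tau_i,y^\tau_i,x^\tau_{i+1}$. The function $\psi$ in (A1) satisfies $\psi\ge f^{c/\tau}$. Since $y\in\mathcal Q_\tau(u)$, it follows that
\[
\tau f(u)\ge c(u,y)+\tau f^{c/\tau}(y)\ge c(u,y)+\tau f(v)-c(v,y).
\]
Thus $\tau(f(v)-f(u))\le c(v,y)-c(u,y)$. On adding \eqref{eq:f} and \eqref{eq:g}, all terms containing $y$ cancel and \eqref{eq:step} remains.
\end{proof}

Call a sequence $(u_i)_{i\ge0}$ in $\dom$ a \emph{$\tau$-chain} if
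\begin{equation}\label{eq:chain}
c(z,u_i)-c(z,u_{i-1})\le\tau\big(\phi(z)-\phi(u_i)\big)\qquad\forall\,i\ge1,\ z\in\dom.
\end{equation}
The choice $z=u_{i-1}$ shows that $\phi$ is non-increasing along a chain. Since $\lambda_f,\lambda_g\ge0$, Lemma \ref{lem:step} shows that $(x^\tau_i)_i$ is a $\tau$-chain. So the next lemma proves \eqref{eq:cauchy}.

\begin{lemma}[Comparison of two chains]\label{lem:comp}
Let $c$ be symmetric. If $(u_i)$ is a $\tau$-chain, $(v_j)$ is an $\eta$-chain, and $u_0=v_0=x_0$, then
\[
c(u_{\floor{t/\tau}},v_{\floor{t/\eta}})\le(\tau+\eta)\phi(x_0)\qquad\forall\,t\ge0.
\]
\end{lemma}

\begin{proof}
Set
\[
H(i,j)=c(u_i,v_j)+\big((i+1)\tau-j\eta\big)\phi(u_i)+\big((j+1)\eta-i\tau\big)\phi(v_j),
\]
and let $(i,j)\ne(0,0)$. If $i\tau\ge j\eta$, then $i\ge1$ and \eqref{eq:chain} with $z=v_j$ gives
\[
H(i,j)-H(i-1,j)\le(i\tau-j\eta)\big(\phi(u_i)-\phi(u_{i-1})\big)\le0.
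\]
Otherwise $j\ge1$ and, exchanging the two chains, $H(i,j)\le H(i,j-1)$. By induction on $i+j$, we have $H(i,j)\le H(0,0)=(\tau+\eta)\phi(x_0)$. For $i=\floor{t/\tau}$ and $j=\floor{t/\eta}$, both coefficients of $\phi$ in $H(i,j)$ are positive. As $\phi\ge0$, we conclude that $c(u_i,v_j)\le H(i,j)$.
\end{proof}

\subsection{Construction of the flow for splitting schemes}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All iterates, and hence all their limits, lie in the closed sublevel $K=\{\phi\le\phi(x_0)\}$.

\step{An estimate between two times}
Fix $0\le s<t$, and let $\tau$ be so small that $\tau\lambda_f<1$. Put
\[
N=\floor{t/\tau}-\floor{s/\tau},\qquad q=\frac{1-\tau\lambda_f}{1+\tau\lambda_g},\qquad m_\tau=\frac{\tau}{1+\tau\lambda_g}\sum_{k=0}^{N-1}q^k.
\]
Iterate \eqref{eq:step} over the $N$ steps from $\bar x^\tau_s$ to $\bar x^\tau_t$, using $\phi(x^\tau_{i+1})\ge\phi(\bar x^\tau_t)$ at each of them. This gives
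\begin{equation}\label{eq:iter}
c(z,\bar x^\tau_t)+m_\tau\phi(\bar x^\tau_t)\le q^Nc(z,\bar x^\tau_s)+m_\tau\phi(z)\qquad\forall\,z\in\dom.
\end{equation}
As $\tau\downarrow0$, we have $N\tau\to t-s$ and $q=1-\lambda\tau+O(\tau^2)$, so $q^N\to e^{-\lambda(t-s)}$. Moreover, $m_\tau$ equals $(1-q^N)/\lambda$ if $\lambda>0$ and $N\tau$ if $\lambda=0$, so $m_\tau\to E_{-\lambda}(t-s)\le t-s$. Taking $z=\bar x^\tau_s$ in \eqref{eq:iter}, we obtain
\begin{equation}\label{eq:modulus}
\limsup_{\tau\downarrow0}c(\bar x^\tau_s,\bar x^\tau_t)\le(t-s)\phi(x_0).
\end{equation}

\step{Convergence in case (a)}
Fix $t\ge0$ and a sequence $\eta_n\to0$. By \eqref{eq:cauchy} and (T3), $\bar x^{\eta_n}_t$ converges to some $x_t$. Letting $\eta=\eta_n\to0$ in \eqref{eq:cauchy} gives \eqref{eq:error}. By (T1), it follows that $\bar x^\tau_t\to x_t$ as $\tau\downarrow0$.

\step{Convergence in case (b)}
Given $\tau_n\to0$, pass to a diagonal subsequence such that $\bar x^{\tau_n}_r$ converges to some $x_r$ for every rational $r\ge0$. Fix $t\ge0$, and let $u$ be the limit of any convergent subsequence of $(\bar x^{\tau_n}_t)_n$. By \eqref{eq:modulus} and (T2),
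\[
c(u,x_r)\le(r-t)\phi(x_0)\qquad\text{for every rational }r>t.
\]
By (T1), $x_r\to u$ as $r\downarrow t$ through the rationals. Since $\sigma$ is Hausdorff, this determines $u$. Thus $(\bar x^{\tau_n}_t)_n$ has only one subsequential limit in the sequentially compact set $K$, and so it converges. Call its limit $x_t$.

\step{The limit is a solution}
In both cases the limit curve starts from $x_0$. By \eqref{eq:modulus} and (T2), it satisfies $c(x_s,x_t)\le(t-s)\phi(x_0)$ for $s<t$, so it is continuous from both sides by (T1). Now let $\tau=\tau_n\to0$ in \eqref{eq:iter}, using (T2) on the left and the continuity of $c(z,\cdot)$ on the right:
\[
c(z,x_t)+E_{-\lambda}(t-s)\phi(x_t)\le e^{-\lambda(t-s)}c(z,x_s)+E_{-\lambda}(t-s)\phi(z).
\]
After multiplication by $e^{\lambda(t-s)}$, this is \eqref{eq:evi} for all $0\le s<t$.

Inequality \eqref{eq:int} is trivial if $s=t$ or $\phi(z)=+\infty$. Otherwise, sum \eqref{eq:evi2} over the partition of $[s,t]$ into $M$ intervals of length $h$:
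\[
c(z,x_t)-c(z,x_s)\le\frac{E_\lambda(h)}h\sum_{k=1}^Mh\,w(s+kh),\qquad w(r):=\phi(z)-\phi(x_r)-\lambda c(z,x_r).
\]
The function $w$ is Riemann integrable, being the sum of a bounded monotone function and a continuous one. Since $E_\lambda(h)/h\to1$, letting $M\to\infty$ gives \eqref{eq:int}.

Finally, suppose that only one EVI solution starts from $x_0$. Then every sequence $\tau_n\to0$ has a subsequence along which $\bar x^{\tau_n}$ converges pointwise to that solution. Hence the whole family converges to it.
\end{proof}

\subsection{Implicit schemes with non-symmetric costs}

For $f=0$, a weaker condition than symmetry is allowed in \cite[Theorem 3.20]{AFSS}, by means of a separate Cauchy estimate. This result also follows from Lemma \ref{lem:comp}.

\begin{corollary}[Implicit scheme]
Let $f=0$ and $\lambda_f=0$. Suppose that $c=c_1+c_2$, where $c_1\ge0$ is symmetric and $c_2(x,z)\le c_2(x,y)+c_2(y,z)$ for all $x,y,z\in X$. Then case {\rm(a)} of Theorem \ref{thm:main} holds without the symmetry of $c$, with the right-hand side of \eqref{eq:error} doubled.
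\end{corollary}

\begin{proof}
Here $\mathcal Q_\tau(u)=\{u\}$, and (A1) and (A2) hold automatically. Let $\hat c(x,y)=\frac12(c(x,y)+c(y,x))$, and write $u=x^\tau_i$, $v=x^\tau_{i+1}$. By the triangle inequality for $c_2$, the bound $c_2\le c$, and \eqref{eq:g} with $y=u$,
\begin{align*}
\hat c(z,v)-\hat c(z,u)&=c(z,v)-c(z,u)+\tfrac12\big[c_2(v,z)-c_2(u,z)\big]+\tfrac12\big[c_2(z,u)-c_2(z,v)\big]\\
&\le c(z,v)-c(z,u)+c(v,u)\le\tau\big(\phi(z)-\phi(v)\big).
\end{align*}
So the iterates form a $\tau$-chain for the symmetric cost $\hat c$. Since $c\le2\hat c$, Lemma \ref{lem:comp} gives \eqref{eq:cauchy} with its right-hand side doubled. The proof of Theorem \ref{thm:main} uses symmetry nowhere else.
\end{proof}

\end{document}
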